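\documentclass[11pt]{article}

\usepackage{amssymb,amscd,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\id{\operatorname{id}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Map{\operatorname{Map}}

\title{A short proof of the Izumi--Matui theorem\\ on loops of automorphisms of Kirchberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Izumi and Matui proved that, for a unital Kirchberg algebra $A$, the unitary group of the continuous asymptotic
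centralizer of $A$ and the loop group of $\Aut(A\otimes\K)$ have canonically isomorphic homotopy groups.
We give a short proof that uses neither $KK$-theory nor the classification of Kirchberg algebras.
A single Eilenberg swindle takes the place of both the Kirchberg--Phillips uniqueness theorem and
Nakamura's homotopy theorem.
\end{abstract}

\section{Introduction}

A Kirchberg algebra is a separable nuclear $C^*$-algebra that is simple and purely infinite.
Kirchberg and Phillips showed that $KK$-theory classifies these algebras up to stable isomorphism \cite{Kir}, \cite{P},
and Dadarlat \cite{D} deduced that it also computes the homotopy groups of their automorphism groups.
In the study of group actions one needs to represent such homotopy classes by unitaries.
Izumi and Matui \cite{IM} showed how to do this, as a step in their classification of poly-$\Z$ actions \cite{IM2}.

Let $A$ be a unital Kirchberg algebra, with continuous asymptotic centralizer
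$$A_\flat=\big(C^b([0,1),A)/C_0([0,1),A)\big)\cap A'.$$
Conjugation by a unitary of $A_\flat$ is a path of automorphisms that converges to the identity, and after stabilization
this path closes up to a loop. For a based compact metrizable space $X$, one obtains a homomorphism
$$\Pi_{A,X}:[X,U(A_\flat)]\to[X,\Omega\Aut(A\otimes\K)].$$
The main theorem of \cite{IM} says that it is bijective whenever $X$ is a sphere.
Pennig later observed that $\Pi_{A,X}$ comes from a continuous map, which is then a weak homotopy equivalence
\cite[Section 8.2]{IM2}; see \cite{S} for a recent application.
Our purpose is to give a short proof of the theorem of Izumi and Matui (Theorem \ref{main}).

The original proof, which is the only one we know of, passes to $KK$-theory by Dadarlat's theorem, describes the
resulting map by asymptotic morphisms, and reduces to two degrees by checking compatibility with Bott periodicity.
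These two cases require the Kirchberg--Phillips theorem, the $\Z^2$-actions constructed in \cite{IM2010}, and a
refinement of Nakamura's homotopy theorem \cite{N}.
We need none of these steps. Apart from ordinary $K$-theory, we use only two results of Kirchberg that precede the
classification: $\cO_\infty$-absorption and the dilation lemma.

We enlarge the algebra of based maps $X\to A_\flat$ to an algebra $D(X)$ of asymptotically central functions
on $X\times[0,1)$, with no equicontinuity required in the variable $x$.
The swindle shows that $K_*(D(X))=0$ when $X$ is contractible, and we use this twice.
First, it implies that for spheres the enlargement does not change $K$-theory.
Second, it implies that a contractible family of automorphisms is asymptotically inner, so that $\Pi_{A,X}$ can be
inverted by the usual lifting argument for a fibration.

Several ideas are borrowed. The swindle is modelled on those for Yu's localization algebras
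\cite{Y}, \cite{QR}, \cite[Section 4]{DWW}; for these algebras, a related comparison of continuous and uniformly
continuous functions appears in \cite[Section 3]{WY}.
Summing closely spaced samples of a homotopy is also the device behind \cite[Section 2]{P}, \cite{N} and the
appendix of \cite{IM}.
The passage from homomorphisms to projections in a relative commutant goes back to Kirchberg \cite{Kir} and is used in
\cite{IM}, where the algebra $E(X)$ below also occurs.
Finally, Proposition \ref{lifting} is essentially a special case of Phillips' theorem that homotopy implies asymptotic
unitary equivalence \cite[Section 2.3]{P}. We prove it rather than quote it.

Section 2 sets up the map and states the theorem, and Section 3 contains the proof.

\section{Construction of $\Pi_{A,X}$}

Throughout, $A$ is a unital Kirchberg algebra and $(X,x_0)$ is a based compact metrizable space.
We write $\Map(X,Y)$ for the based continuous maps and $[X,Y]$ for their based homotopy classes.
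With $I=[0,1]$, the reduced cone and suspension are
$$CX=(X\times I)/\big((X\times\{0\})\cup(\{x_0\}\times I)\big),\qquad \Sigma X=CX/X,$$
where $X$ sits in $CX$ as $X\times\{1\}$.
We call $X$ \emph{contractible} if there is a continuous family $(c_r)_{r\geq0}$ in $\Map(X,X)$ with $c_0=\id$ and
$c_r(X)=\{x_0\}$ for $r\geq1$. Every cone is contractible.

For a $C^*$-algebra $B$, let $U(B)$ be the group of unitaries in $1+B$, with the norm topology, and let
$B^\flat=C^b([0,1),B)/C_0([0,1),B)$.
Let $\K$ be the algebra of compact operators on $L^2(I)$. We fix matrix units $e_{ij}$ for $\K$ and also write $e_{ij}$
for $1\otimes e_{ij}\in A\otimes\K$.
We give $G=\Aut(A\otimes\K)$ the point-norm topology and the unitary group $\cU$ of $M(A\otimes\K)$ the strict topology.
Both are topological groups, and $\Ad:\cU\to G$ is continuous.
The group $\cU$ contracts to $1$ by the based homotopy $w\mapsto1+J_r(w-1)J_r^*$ of Dixmier and Douady \cite{DD},
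where $J_r$ is the rescaling isometry of $L^2(I)$ onto $L^2[0,r]$ and $J_0=0$.
We identify $[X,\Omega G]$ with $[\Sigma X,G]$. Homotopy classes of maps into a topological group are multiplied
pointwise; on homotopy groups this gives the usual product.

Regard $A$ as the constant functions in $C(X,A)^\flat$, and set
$$E(X)=C(X,A)^\flat\cap A',\qquad D(X)=\ker\big(\mathrm{ev}_{x_0}:E(X)\to A_\flat\big).$$
An element of $E(X)$ is represented by a bounded continuous function $f:X\times[0,1)\to A$ such that
$$\lim_{t\to1}\sup_{x\in X}\|[f(x,t),a]\|=0\qquad(a\in A).$$
We use the same letter for an element and its representative.
For $f\in D(X)$ we always arrange $f(x_0,t)=0$, by subtracting $f(x_0,t)$.
A unitary of $C(X,A)^\flat$ has a unitary-valued representative: take the polar decomposition for $t$ near $1$, and
make it constant for smaller $t$.

The algebra $C(X,A^\flat)$ is the quotient of $C(X,C^b([0,1),A))$ by $C_0(X\times[0,1),A)$, so it is a subalgebra of
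$C(X,A)^\flat$. Thus we have an inclusion
$$\iota:D_0(X):=C_0(X\setminus\{x_0\},A_\flat)\longrightarrow D(X),$$
and $[X,U(A_\flat)]=\pi_0(U(D_0(X)))$.

A \emph{path for} $u\in U(D(X))$ is a continuous map $U:X\times[0,1)\to\cU$ such that
$$U(x,0)=U(x_0,t)=1,\qquad\lim_{t\to1}\sup_{x\in X}\|U(x,t)-u(x,t)\otimes1\|=0.$$
To obtain one, choose a unitary-valued representative, put $U(x,t)=u(x,t)u(x_0,t)^*\otimes1$ for $t\geq1/2$, and use the
contraction of $\cU$ for $t\leq1/2$.
Since $u$ commutes with $A$, the map $\Ad U$ extends continuously to $t=1$ with value $\id$.
Denote the extension by $\rho^U\in\Map(\Sigma X,G)$.

\begin{lemma}
The formula $P_X([u])=[\rho^U]$ defines a homomorphism
$$P_X:\pi_0(U(D(X)))\to[\Sigma X,G].$$
\end{lemma}

\begin{proof}
If $U$ and $U'$ are paths for $u$, then $U'U^*$ extends to a based map $\Sigma X\to\cU$, which is null-homotopic.
Hence $[\rho^U]$ depends only on $u$, and it is clearly multiplicative in $u$.
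The identity component of $U(D(X))$ is generated by the elements $e^{ih}$ with $h=h^*\in D(X)$.
Choose a self-adjoint representative with $h(x,0)=0$. Then $U_r=e^{irh}\otimes1$ is a path for $e^{irh}$, and
$(\rho^{U_r})_{r\in I}$ is a null-homotopy of $\rho^{U_1}$.
\end{proof}

\begin{definition}
Put $\Pi_{A,X}=P_X\circ\iota_*:[X,U(A_\flat)]\to[X,\Omega G]$ and $\Pi_{A,n}=\Pi_{A,S^n}$.
\end{definition}

\begin{remark}
This is the map of \cite[Definition 2.4]{IM}. There $[u]$ is sent to $[\rho^U]$ for a norm continuous $U$ that equals
$1$ when $t=0$ or $x=x_0$ and equals $\tilde u\otimes1$ when $t\geq1/2$, where $\tilde u:X\to U(C^b([0,1),A))$ is a
based continuous lift of $u$. Such a $U$ is a path for $\iota(u)$.
\end{remark}

\begin{theorem}[Izumi--Matui {\cite[Theorem 2.6]{IM}}]\label{main}
For every unital Kirchberg algebra $A$ and every $n\geq0$, the homomorphism
$$\Pi_{A,n}:\pi_n(U(A_\flat))\to\pi_n(\Omega\Aut(A\otimes\K))=\pi_{n+1}(\Aut(A\otimes\K))$$
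is bijective.
\end{theorem}

We shall prove that $\iota_*$ is bijective for spheres and that $P_X$ is bijective for every $X$.

\section{Proof of Theorem \ref{main}}

We quote the following results of Kirchberg and Cuntz.
\begin{itemize}
\item[(K1)] $A\cong A\otimes\cO_\infty\otimes\cO_\infty\otimes\cdots$ (\cite{KP}, \cite[Theorem 7.2.6]{R}).
\item[(K2)] Every unital completely positive map $A\to A$ is a point-norm limit of maps $a\mapsto w^*aw$, with $w\in A$ an
isometry \cite[Proposition 1.7]{KP}.
\item[(C)] In a unital $C^*$-algebra, full properly infinite projections with the same $K_0$-class are
Murray--von Neumann equivalent. The group $U(\cO_\infty)$ is connected, and consequently projections in
$\cO_\infty\setminus\{0,1\}$ with the same $K_0$-class are homotopic (\cite{Cu}; see also \cite[Chapter 4]{R}).
\end{itemize}
Recall also that $b\mapsto SbS^*$ induces the identity on $K_*(B)$ for any isometry $S\in M(B)$, and that $K_*$ is additive
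on homomorphisms with orthogonal ranges \cite[Section 4.6]{HR}.

The first two lemmas are well known (for the second, compare \cite[Lemma 2.4]{BRR} and \cite[Lemma 2.1]{IM}).
We include their proofs.

\begin{lemma}\label{isometries}
There are $C^*$-subalgebras $A_1\subset A_2\subset\cdots$ with dense union in $A$, and continuous maps
$S_i:[0,1)\to A$ for $i\geq1$, such that $S_i(t)^*S_j(t)=\delta_{ij}$ and every $S_i(t)$ commutes with $A_m$ when
$t\geq1-1/m$.
\end{lemma}

\begin{proof}
Let $R_0,R_1,\dots$ be the generating isometries of $\cO_\infty$, and consider the three families
$$(R_i\otimes1)_{i\geq1},\qquad(R_0R_i\otimes R_0)_{i\geq1},\qquad(1\otimes R_i)_{i\geq1}.$$
Two consecutive families $(a_i)$, $(b_i)$ satisfy $a_i^*b_j=0$, so $(a_i\cos\theta+b_i\sin\theta)_i$ joins them through
families of isometries with orthogonal ranges.
In (K1), let $A_m=A\otimes\cO_\infty^{\otimes(m-1)}\otimes1$, and for $1-\frac1m\leq t\leq1-\frac1{m+1}$ let
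$(S_i(t))_i$ move in this way from the $m$-th factor $\cO_\infty$ to the next.
\end{proof}

We fix these $A_m$ and $S_i$, and regard the $S_i$ also as elements of $A_\flat\subset E(X)$.

\begin{lemma}\label{stable}
For $B=D_0(X)$ and for $B=D(X)$, the natural map $\pi_0(U(B))\to K_1(B)$ is bijective.
\end{lemma}

\begin{proof}
In both cases $A_\flat B\subset B$. Define a homomorphism $\gamma:M_n(B)\to B$ by
$\gamma((b_{ij}))=\sum S_ib_{ij}S_j^*$, and extend it to the unitizations.
On the upper left corner it is $b\mapsto S_1bS_1^*$, so it induces the canonical isomorphism $K_1(M_n(B))\to K_1(B)$.
This proves surjectivity.

Suppose that $u\in U(B)$ has trivial $K_1$-class. For each $t<1$ the set $u(X\times[0,t])$ is compact, so it lies within
$1-t$ of some $A_m$. We may therefore assume, replacing $S_i(t)$ in this paragraph by $S_i(\tau(t))$ with $\tau(t)\to1$
fast enough, that $u$ commutes with $C^*(S_1,S_2,\dots)=\cO_\infty\subset A_\flat$.
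For a projection $q\in\cO_\infty$ put $u_q=1+q(u-1)\in U(B)$. Its class in $\pi_0(U(B))$ depends only on the homotopy
class of $q$. Let $p=S_1S_1^*$, $q=1-p$ and $q'=S_1qS_1^*$.
Applying $\gamma$ to a null-homotopy of $u\oplus1_{n-1}$ gives $[u_p]=1$.
By (C) the projections $q$, $q'$ and $q+q'$ are homotopic, so $u_{q+q'}=u_qu_{q'}$ gives $[u_q]=[u_q]^2$.
Hence $[u]=[u_p][u_q]=1$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{swindle}
If $X$ is contractible, then $K_0(D(X))=K_1(D(X))=0$.
\end{proposition}

\begin{proof}
Let $(c_r)$ be a contraction of $X$.
A class $\xi\in K_i(D(X))$ comes from the $C^*$-subalgebra generated by some finite set $F\subset D(X)$.
Fix representatives for $F$. By uniform continuity on compact sets, there is a continuous $\delta:[0,1)\to(0,1]$ such that
\begin{equation}\label{mesh}
\|f(c_r(x),t)-f(c_{r+\delta(t)}(x),t)\|\leq1-t
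\end{equation}
for all $f\in F$, $x\in X$, $r\geq0$ and $t\in[0,1)$.
The isometries $T_k(t)=S_2(t)^kS_1(t)$, $k\geq0$, have orthogonal ranges.
For $j=0,1$ and a bounded continuous $f:X\times[0,1)\to A$ with $f(x_0,t)=0$, put
$$\Phi_j(f)(x,t)=\sum_{k\geq0}T_k(t)\,f\big(c_{(k+j)\delta(t)}(x),t\big)\,T_k(t)^*.$$
The terms with $k\delta(t)\geq1$ vanish, so the sum is locally finite and $\Phi_j(f)$ is continuous.
By orthogonality, $\Phi_j$ is a $*$-homomorphism and
$$\sup_x\|\Phi_j(f)(x,t)\|\leq\sup_x\|f(x,t)\|\qquad\text{for each }t.$$
Moreover $[\Phi_j(f),a]=\Phi_j([f,a])$ for $a\in A_m$ and $t\geq1-1/m$.
Hence $\Phi_j$ induces an endomorphism of $D(X)$.
Splitting off the term $k=0$ gives
$$\Phi_0(f)=S_1fS_1^*+S_2\Phi_1(f)S_2^*,$$
so $(\Phi_0)_*\xi=\xi+(\Phi_1)_*\xi$.
By (\ref{mesh}) the two endomorphisms agree on $F$, so $(\Phi_0)_*\xi=(\Phi_1)_*\xi$. Thus $\xi=0$.
\end{proof}

\begin{cor}\label{comparison}
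The map $\iota_*:\pi_n(U(A_\flat))\to\pi_0(U(D(S^n)))$ is bijective for every $n\geq0$.
\end{cor}

\begin{proof}
Restriction from $CX$ to $X$ gives a commutative diagram
$$\begin{CD}
0@>>>D_0(\Sigma X)@>>>D_0(CX)@>>>D_0(X)@>>>0\\
@.@V{\iota}VV@V{\iota}VV@V{\iota}VV\\
0@>>>D(\Sigma X)@>>>D(CX)@>>>D(X)@>>>0.
\end{CD}$$
The rows are exact: $g(x,t)$ lifts to $(x,s,t)\mapsto sg(x,t)$, and an element $f$ of the kernel is also represented by
$f(x,s,t)-sf(x,1,t)$, which is a function on $\Sigma X\times[0,1)$.
Both middle terms have zero $K$-theory, the upper one by homotopy invariance and the lower one by
Proposition \ref{swindle}.
By the six-term sequence, if $\iota$ is an isomorphism on $K$-theory for $X$, then it is one for $\Sigma X$.
Since $D_0(S^0)=D(S^0)=A_\flat$, it is an isomorphism for all spheres. Now apply Lemma \ref{stable}.
\end{proof}

We turn to families of automorphisms. A continuous map $\beta:X\to\Aut(A)$ acts pointwise as an automorphism of
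$C(X,A)^\flat$, which we also call $\beta$.

\begin{lemma}\label{dilation}
For every continuous $\beta:X\to\Aut(A)$ there is an isometry $v\in C(X,A)^\flat$ with $av=v\beta(a)$ for all $a\in A$.
\end{lemma}

\begin{proof}
Choose a compact set $L\subset\bigcup_mA_m$ with dense span in $A$, for example a suitable null sequence together with $0$.
By (K2), as $w$ runs over the isometries of $A$, the open sets
$$O_w=\Big\{(x,t):\max_{a\in L}\|w^*aw-\beta_x(a)\|<1-t\Big\}$$
cover $X\times[0,1)$. Take a locally finite partition of unity $(\chi_i)_{i\geq1}$ with $\chi_i$ supported in $O_{w_i}$,
and put
$$v(x,t)=\sum_i\chi_i(x,t)^{1/2}S_i(t)w_i.$$
This is a continuous family of isometries. For $a\in L\cap A_m$ and $t\geq1-1/m$ we have
$v(x,t)^*av(x,t)=\sum_i\chi_i(x,t)w_i^*aw_i$, which lies within $1-t$ of $\beta_x(a)$.
Thus $v^*av=\beta(a)$ in $C(X,A)^\flat$ for all $a\in A$.
Expanding $(av-v\beta(a))^*(av-v\beta(a))$ now gives $0$.
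\end{proof}

\begin{proposition}\label{lifting}
Let $X$ be contractible.
\begin{itemize}
\item[$(1)$] For $\beta\in\Map(X,\Aut(A))$ there is a unitary $z\in C(X,A)^\flat$ with $zaz^*=\beta(a)$ for all $a\in A$.
\item[$(2)$] For $\alpha\in\Map(X,G)$ there is a continuous $V:X\times[0,1)\to\cU$ with $V(x,0)=V(x_0,t)=1$ such that
$\Ad V$ extends continuously to $X\times I$ with value $\alpha_x$ at $(x,1)$.
Moreover, $V(x,t)\in A\otimes1$ whenever $\alpha_x=\id$ and $t\geq1/2$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Let $v$ and $v'$ be given by Lemma \ref{dilation} for $\beta$ and $\beta^{-1}$, and put $p=vv^*$.
Since $ap=v\beta(a)v^*=pa$, we have $p\in E(X)$.
As $\beta_{x_0}=\id$, the isometry $\mathrm{ev}_{x_0}(v)$ lies in $A_\flat$, so $[p]$ and $[1]$ have the same image in
$K_0(A_\flat)$. Proposition \ref{swindle} shows that $K_0(E(X))\to K_0(A_\flat)$ is injective. Hence $[p]=[1]$.

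Applying $\beta$ to $av'=v'\beta^{-1}(a)$ gives $\beta(a)\beta(v')=\beta(v')a$.
So $v\beta(v')$ is an isometry in $E(X)$ whose range projection is at most $p$.
Using also $S_1$ and $S_2$, we get $p\oplus p\leq1\oplus1\precsim1\precsim p$ over $E(X)$.
Thus $p$ and $1$ are full and properly infinite.
By (C) there is an isometry $y\in E(X)$ with $yy^*=p$, and $z=v^*y$ is the required unitary.

(2) Regard $\alpha$ as an automorphism of $C(X,A\otimes\K)$.
A contraction $(c_r)$ of $X$ gives a homotopy between the projections $\alpha(e_{11})$ and $e_{11}$, so there is
$w\in C(X,A\otimes\K)$ with $w^*w=e_{11}$ and $ww^*=\alpha(e_{11})$.
Replacing $w$ by $w\,w(x_0)^*$, we may assume $w(x_0)=e_{11}$.
The strictly convergent sum
$$W=\sum_i\alpha(e_{i1})\,w\,e_{1i}$$
is a unitary multiplier of $C(X,A\otimes\K)$. It defines $W\in\Map(X,\cU)$ with $We_{ij}W^*=\alpha(e_{ij})$, and
$W(x)\in A\otimes1$ whenever $\alpha_x=\id$.
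Since $\Ad W(x)^*\circ\alpha_x$ fixes every $e_{ij}$, it equals $\beta_x\otimes\id_\K$ for some $\beta\in\Map(X,\Aut(A))$.

Apply (1) to $\beta$ and choose a unitary-valued representative of $z$.
Since $\mathrm{ev}_{x_0}(z)\in A_\flat$, we may replace $z(x,t)$ by $z(x,t)z(x_0,t)^*$ and assume $z(x_0,t)=1$.
Then $V'(x,t)=W(x)(z(x,t)\otimes1)$ has all the required properties except $V'(x,0)=1$.
Put $V(x,t)=V'(c_{1-2t}(x),t)$ for $t\leq1/2$ and $V(x,t)=V'(x,t)$ for $t\geq1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{comparison}, it remains to show that $P_X$ is bijective.

\emph{Surjectivity.}
Regard $\alpha\in\Map(\Sigma X,G)$ as a map on $CX$ with $\alpha_{(x,1)}=\id$, and let $V(x,s,t)$ be given by
Proposition \ref{lifting}(2). Put $U(x,t)=V(x,1,t)$.
For $t\geq1/2$ we have $U(x,t)=u(x,t)\otimes1$, where $u$ is norm continuous because $Ue_{11}$ is.
Since $\Ad U$ extends to $t=1$ with value $\id$, the function $u$ defines an element of $U(D(X))$, and $U$ is a path for it.

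Consider the extension of $\Ad V$ to $X\times I^2$. It equals $\id$ on the sides $s=0$ and $t=0$ of the square,
$\rho^U$ on the side $s=1$, and $\alpha$ on the side $t=1$.
Restrict it to the segment from a point $q$ to $(1,1)$, and let $q$ run from $(1,0)$ through $(0,0)$ to $(0,1)$ along
the boundary. This is a based homotopy from $\rho^U$ to $\alpha$, so $P_X([u])=[\alpha]$.

\emph{Injectivity.}
Let $U$ be a path for $u\in U(D(X))$, and suppose that $\rho^U$ is null-homotopic.
Then there is a continuous $H:X\times I^2\to G$ with $H(x,s,1)=\rho^U(x,s)$, and with $H(x,s,r)=\id$ whenever $x=x_0$,
$s\in\{0,1\}$ or $r=0$.
Regard $H$ as a based map on $C(CX)$, let $V(x,s,r,t)$ be given by Proposition \ref{lifting}(2), and put
$$Z(x,s,t)=V(x,1,s,t)\,V(x,s,1,t)^*\,U(x,st).$$
Then $Z(x,1,t)=U(x,t)$, and $Z(x,s,t)=1$ when $s=0$ or $x=x_0$.
The map $\Ad Z$ extends continuously to $t=1$ with value
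$$H(x,1,s)\circ H(x,s,1)^{-1}\circ\rho^U(x,s)=\id.$$
So $Z$ asymptotically commutes with every element of $A\otimes e_{11}$, uniformly in $(x,s)$.
Identifying this corner with $A$, we see that the norm continuous function $e_{11}Ze_{11}$ defines an element of
$U(D(CX))$ whose restriction to $X$ is $u$.
The group $U(D(CX))$ is path connected by Lemma \ref{stable} and Proposition \ref{swindle}.
Hence $[u]$ is trivial in $\pi_0(U(D(X)))$.
\end{proof}

\begin{remark}
We applied (K2) only to automorphisms in the path component of the identity in $\Aut(A)$.
Theorem \ref{main} therefore holds for every unital separable $C^*$-algebra $A\cong A\otimes\cO_\infty$ for which these
automorphisms are point-norm limits of maps $a\mapsto w^*aw$ with $w\in A$ an isometry.
\end{remark}

\end{document}
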